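\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weakly coupled system with scale-invariant damping and mass]{Critical curve for the weakly coupled system of wave equations with scale-invariant damping and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two wave equations with distinct scale-invariant damping and mass terms, coupled through $|v|^p$ and $|u|^q$. For $n=1,2,3$ we determine the critical curve for all $p,q>1$ and all nonnegative coefficients with nonnegative discriminants, without symmetry assumptions. It is made of shifted Strauss-type and Fujita-type arcs. In these dimensions this proves a conjecture of Palmieri and gives its exact range of validity. For $n\ge4$ we show that the same curve is critical in the square $p,q\le p_S(n)$, where $p_S(n)$ is the Strauss exponent. Below the curve we find the lifespan up to a logarithmic factor. The proof allows each component two separate losses of decay, one at the light cone and one inside it.
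\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
u_{tt}-\Delta u+\dfrac{\mu_1}{t}u_t+\dfrac{\nu_1^2}{t^2}u=|v|^p, & x\in\R^n,\ t>1,\\[2mm]
v_{tt}-\Delta v+\dfrac{\mu_2}{t}v_t+\dfrac{\nu_2^2}{t^2}v=|u|^q, & x\in\R^n,\ t>1,\\[2mm]
(u,u_t,v,v_t)(1,x)=\eps(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
where $p,q>1$, $\eps>0$ and the data are supported in a ball $\{|x|\le R_0\}$. A shift of time gives the equally common form with $1+t$ in place of $t$. Throughout the paper,
\[
\mu_j,\nu_j\ge0\quad\text{and}\quad \delta_j:=(\mu_j-1)^2-4\nu_j^2\ge0\qquad(j=1,2).
\]
The linear part of the $j$-th equation has two decay rates. Its solutions decay like $t^{-a_j}$ near the light cone and like $t^{-d_j}$ well inside it, where
\[
a_j:=\frac{n-1+\mu_j}{2},\qquad d_j:=n-1+\alpha_j,\qquad \alpha_j:=\frac{\mu_j+1-\sqrt{\delta_j}}{2}.
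\]

We first recall what is known for the single equation
\begin{equation}\label{single}
\phi_{tt}-\Delta\phi+\frac{\mu}{t}\phi_t+\frac{\nu^2}{t^2}\phi=|\phi|^p .
\end{equation}
Let $p_S(n)$ be the positive root of $(n-1)p^2-(n+1)p-2=0$. For $\mu=\nu=0$ this is the critical exponent, and global existence above it is due to John \cite{John} for $n=3$ and to Georgiev--Lindblad--Sogge \cite{GLS} in high dimensions (see also Tataru \cite{Tataru}). For large $\mu$ and $\nu=0$ the Fujita exponent takes over \cite{DA15}. D'Abbicco--Lucente--Reissig \cite{DLR} discovered the shifted exponent $p_S(n+\mu)$ in the case $\mu=2$. Blow-up results for other coefficients, and the competition between the two exponents, can be found in \cite{IS,PR}. Global existence for \eqref{single} with $\nu=0$ was studied in \cite{DA21} for $n=1$ and, in various ranges of the parameters, in \cite{LZ,HSZ,LWY,HLY,LY} for $n\ge2$.

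For systems, the relevant quantities are
\[
S_1:=\frac{2(p+1)}{pq-1},\quad S_2:=\frac{2(q+1)}{pq-1},\quad
X_1:=\frac{p+2+q^{-1}}{pq-1},\quad X_2:=\frac{q+2+p^{-1}}{pq-1}.
\]
They satisfy
\begin{equation}\label{ident}
X_1=S_1-\tfrac1q,\quad X_2=S_2-\tfrac1p,\quad pS_2-2=pX_2-1=S_1,\quad qS_1-2=qX_1-1=S_2 .
\end{equation}
Without damping and mass, the threshold is $\max\{X_1,X_2\}=(n-1)/2$, see \cite{DGM,AKT,ISW} for the dimensions and ranges in which this is proved. With constant damping in both equations it is $\max\{S_1,S_2\}=n$, see \cite{SW,NW}. Constant damping in only one equation leads to Nakao's problem, for which we refer to the recent papers \cite{Chen,GK}.

Two papers on \eqref{main} are closest to ours. Chen--Palmieri \cite{CP} proved blow-up when $\max_j(S_j-d_j)\ge0$. They also obtained global existence in the opposite case, for large $\delta_1,\delta_2$ and under further restrictions on $p,q$. Palmieri \cite{Pal20} proved blow-up when $\max_j(X_j-a_j)>0$, and under additional conditions also in the case of equality. He conjectured that the shifted curve
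\begin{equation}\label{conj}
\max\{X_1-a_1,\ X_2-a_2\}=0
\end{equation}
is critical when both equations are wave-like. We know of no global existence result for the damped system which reaches \eqref{conj}, nor of a determination of the critical curve when one equation is wave-like and the other is not.

Our aim is to show that the threshold for \eqref{main} is $\Lambda(p,q)=0$, where
\[
\Lambda=\Lambda(p,q):=\max\{X_1-a_1,\ X_2-a_2,\ S_1-d_1,\ S_2-d_2\}.
\]
The guiding idea comes from Duong--Dao--Ikeda \cite{DDI}, who found the critical curve for two classically damped waves coupled through $|v|^p$ and $|u_t|^q$. They let one component lose decay, by the rate at which the time integral of its source grows, and they absorb this loss in the other equation. Losses of this kind also appear in \cite{SW,CP}. For \eqref{main} one loss per component is not enough, because each component has two rates. We therefore allow a loss at the light cone and an independent loss in the interior. The four rates are tied together by linear inequalities, and these can be solved when $\Lambda<0$. In the blow-up part we substitute one test function inequality into the other, as in \cite{DDI}, and combine the result with positive solutions of the adjoint equations.

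\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $f\lesssim g$ means $f\le Cg$, and $f\sim g$ means $f\lesssim g\lesssim f$. Constants may depend on the parameters, on $R_0$ and on the data, but not on $\eps$ unless we say so. We write $[\gamma]^+=\max\{\gamma,0\}$, and $\rho'$ is the exponent conjugate to $\rho$.
\item $k:=(n-1)/2$, $\sigma_j:=\sqrt{\delta_j}/2$ and $m:=\max\{p,q\}$. Note that $a_j-d_j=\sigma_j-k-\frac12$.
\item $\Omega:=\{t\ge1,\ |x|\le R_0+t-1\}$, $\tau:=t+R_0+|x|$ and $\beta:=t+R_0-|x|$. On $\Omega$ we have $1\le\beta\le\tau$ and $t\le \tau\lesssim t$.
\item For powers of two $1\le B\le T$ we define the box $Q_{T,B}:=\{(t,x)\in\Omega:\ T\le\tau<2T,\ B\le\beta<2B\}$. Its measure is $\lesssim T^nB$. We put
\[
[f]_{\rho,T,B}:=(T^nB)^{-1/\rho}\|f\|_{L^\rho(Q_{T,B})},
\]
so that $[f]_{\rho_1,T,B}\lesssim[f]_{\rho_2,T,B}$ for $\rho_1\le\rho_2$.
\item We set $\lambda:=0$ if $n\le3$ and $\lambda:=k(m-1)/(m+1)$ if $n\ge4$. In the latter case $m\le p_S(n)$ is equivalent to $\lambda\le1/m$.
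\item The decay rates of the nonlinear solution will be
\begin{align*}
A_1&:=a_1-[a_1+1+\lambda-pa_2]^+, & D_1&:=\min\{d_1,\ pA_2-1,\ pd_2-2,\ p(qA_1-1)-2\},\\
A_2&:=a_2-[a_2+1+\lambda-qa_1]^+, & D_2&:=\min\{d_2,\ qA_1-1,\ qd_1-2,\ q(pA_2-1)-2\}.
\end{align*}
\end{itemize}

\noindent\textbf{Main results.} Weak solutions are defined in Definition \ref{weak}. They are always supported in $\Omega$.

\begin{theorem}[\textbf{Global existence for $n\le3$}]\label{thm1}
Let $n\in\{1,2,3\}$, $p,q>1$ and $\Lambda(p,q)<0$. Let $(u_0,u_1),(v_0,v_1)\in H^3\times H^2$ and $\eps_1>0$. There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ the problem \eqref{main} has a unique locally bounded global weak solution. Its components belong to $\mathcal C([1,\infty),H^1)\cap\mathcal C^1([1,\infty),L^2)$ and satisfy on $\Omega$
\[
|u(t,x)|\lesssim\eps\,\tau^{-A_1+\eps_1}\beta^{A_1-D_1},\qquad
|v(t,x)|\lesssim\eps\,\tau^{-A_2+\eps_1}\beta^{A_2-D_2}.
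\]
\end{theorem}

\begin{theorem}[\textbf{Global existence for $n\ge4$}]\label{thm2}
Let $n\ge4$, $1<p,q\le p_S(n)$ and $\Lambda(p,q)<0$. Let $(u_0,u_1),(v_0,v_1)\in H^1\times L^2$ and $\eps_1>0$. There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ the problem \eqref{main} has a unique global weak solution with components in $L^{m+1}_{\rm loc}([1,\infty)\times\R^n)$. On every box it satisfies
\[
[u]_{m+1,T,B}\lesssim\eps\,T^{-A_1+\eps_1}B^{A_1-D_1},\qquad
[v]_{m+1,T,B}\lesssim\eps\,T^{-A_2+\eps_1}B^{A_2-D_2}.
\]
\end{theorem}

\begin{remark}
The numbers $a_j-A_j\ge0$ and $d_j-D_j\ge0$ are the losses of decay at the light cone and in the interior. Remark \ref{lossreal} shows that a loss really occurs.
\end{remark}

\begin{theorem}[\textbf{Blow-up}]\label{thm3}
Let $n\ge1$, $p,q>1$ and $\Lambda(p,q)\ge0$. Assume that the data are integrable, that $u_0,v_0\ge0$, and that
\begin{equation}\label{sign}
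u_1+(\mu_1-\alpha_1)u_0\quad\text{and}\quad v_1+(\mu_2-\alpha_2)v_0\quad\text{are nonnegative with positive integrals.}
\end{equation}
Then \eqref{main} has no global weak solution for any $\eps>0$.
\end{theorem}

Let $T_\eps$ be the supremum of the times $T_*$ for which a weak solution exists on $[1,T_*)$.

\begin{theorem}[\textbf{Lifespan}]\label{thm4}
Let $\Lambda(p,q)>0$. Assume that $n\le3$, or that $n\ge4$ and $p,q\le p_S(n)$. Let the data have the regularity required in Theorem \ref{thm1} or \ref{thm2}, respectively, and the signs required in Theorem \ref{thm3}. Then there is $C>0$ such that, for small $\eps$,
\[
\eps^{-1/\Lambda}\big(\log(1/\eps)\big)^{-C}\le T_\eps\le C\eps^{-1/\Lambda}.
\]
The upper bound holds for all $n\ge1$ and $p,q>1$ with $\Lambda>0$.
\end{theorem}

Most of Theorem \ref{thm3} is covered by \cite{CP,Pal20}. We include a short proof because it treats the whole curve $\Lambda=0$ with no extra condition on the parameters. The main new results are Theorems \ref{thm1} and \ref{thm2} and the lower bound in Theorem \ref{thm4}.

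\begin{remark}
For $n\le3$ the critical curve is thus $\Lambda=0$. Its shape can be read off from
\[
(S_1-d_1)-(X_1-a_1)=\frac1q-\frac{n-\sqrt{\delta_1}}2,\qquad
(S_2-d_2)-(X_2-a_2)=\frac1p-\frac{n-\sqrt{\delta_2}}2 .
\]
Palmieri's curve \eqref{conj} is critical exactly at those of its points where $S_1\le d_1$ and $S_2\le d_2$. This is the whole curve if $\sqrt{\delta_1},\sqrt{\delta_2}\le n-2$, for instance if $n=3$, $\nu_j=0$ and $0\le\mu_j\le2$. If $\delta_1,\delta_2\ge n^2$, the critical curve is that of Chen--Palmieri. In other cases arcs of both types can occur, as in Figure \ref{fig}.

For $n\ge4$ and $\mu_1,\mu_2>0$ we have $\Lambda<0$ at $p=q=p_S(n)$, since there $X_j=k<a_j$ and $S_j<k+1\le d_j$. Also $\Lambda\to\infty$ as $(p,q)\to(1,1)$. Hence the square in Theorem \ref{thm2} always contains an arc of the critical curve.
\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,scale=0.85]
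\fill[black!25] (1,1) rectangle (5.6,5.6);
\fill[black!7] (1,1)--(1,5)--plot[domain=1:2,samples=40](\x,{(4+1/\x)/(2*\x-1)})--plot[domain=2:5,samples=40](\x,{(2*\x+5)/(3*\x)})--cycle;
\draw[blue,thick] plot[domain=1:2,samples=40](\x,{(4+1/\x)/(2*\x-1)});
\draw[red,thick] plot[domain=2:5,samples=40](\x,{(2*\x+5)/(3*\x)});
\draw[->] (1,1)--(6,1) node[below]{$p$};
\draw[->] (1,1)--(1,6) node[left]{$q$};
\foreach \x in {1,2,5} \node[below] at (\x,1){\scriptsize $\x$};
\node[left] at (1,1.5){\scriptsize $3/2$};
\node[left] at (1,5){\scriptsize $5$};
\fill (2,1.5) circle[radius=1.5pt];
\draw[blue,thick] (6.8,4.6)--(7.3,4.6); \node[right] at (7.4,4.6){\footnotesize $X_2=a_2$};
\draw[red,thick] (6.8,3.9)--(7.3,3.9); \node[right] at (7.4,3.9){\footnotesize $S_1=d_1$};
\fill[black!7] (6.8,3) rectangle (7.3,3.4); \node[right] at (7.4,3.2){\footnotesize Blow-up};
\fill[black!25] (6.8,2.3) rectangle (7.3,2.7); \node[right] at (7.4,2.5){\footnotesize Global existence};
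\end{tikzpicture}
\caption{The critical curve for $n=3$, $\mu_1=4$, $\mu_2=2$ and $\nu_1=\nu_2=0$.}\label{fig}
\end{figure}

\textbf{Plan of the paper.} Section \ref{sec2} contains the existence results, including the lower bound for the lifespan. Section \ref{sec3} is about blow-up and the upper bound. Section \ref{sec4} discusses the loss of decay and what remains open. The appendix collects the distributions $\chi_+^w$ and an estimate on hyperbolic space.

\section{Global existence of small data solutions}\label{sec2}

\subsection{Outline of the approach}
Let $L_j:=\partial_t^2-\Delta+\mu_jt^{-1}\partial_t+\nu_j^2t^{-2}$. For a locally integrable $F$ supported in $\Omega$, let $\E_jF$ be the solution of $L_j\phi=F$ with zero data at $t=1$. The Fourier transform in $x$ turns each linear equation into an ordinary differential equation. Hence $(u,v)$ is a weak solution of \eqref{main} if and only if
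\begin{equation}\label{duhamel}
u=u^{\rm lin}+\E_1|v|^p,\qquad v=v^{\rm lin}+\E_2|u|^q,
\end{equation}
where $u^{\rm lin},v^{\rm lin}$ solve the homogeneous equations with the given data. We omit the index $j$ when only one equation is involved.

We will estimate $\E$ from one box to another and then sum over the boxes. Put
\[
(\rho,\rho_*):=(\infty,\infty)\ \text{ if } n\le3,\qquad (\rho,\rho_*):=\Big(m+1,\frac{m+1}m\Big)\ \text{ if } n\ge4,
\]
and let $\Theta(s):=s^{-\lambda}$ for $s\le1$ and $\Theta(s):=s^{a-d}$ for $s\ge1$. The estimate we need is
\begin{equation}\label{box}
[\E F]_{\rho,T,B}\lesssim\log(2+T)\,T^{-a}\,T'^{\,a+1}B'\,\Theta(B/T')\,[F]_{\rho_*,T',B'}\qquad\text{for $F$ supported in }Q_{T',B'}.
\end{equation}

Its proof starts from an explicit kernel. Such formulas are due to Yagdjian--Galstian \cite{YG} for the de Sitter model and to Palmieri \cite{Pal21} for the present operator. Primes refer to the source point $(t',x')$. We write
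\[
\Xi:=(t-t')^2-|x-x'|^2,\qquad z:=\frac{\Xi}{4tt'},\qquad
\mathcal R(z):={}_2F_1\big(\tfrac12+\sigma,\tfrac12-\sigma;1;-z\big).
\]
The function $\mathcal R$ is smooth on $[0,\infty)$ and $\mathcal R(0)=1$. It solves
\begin{equation}\label{ode}
z(1+z)\mathcal R''+(1+2z)\mathcal R'+(\tfrac14-\sigma^2)\mathcal R=0.
\end{equation}
The point at infinity is a regular singular point with leading powers $z^{-1/2\pm\sigma}$. Therefore
\begin{equation}\label{symbol}
|\mathcal R^{(i)}(z)|\lesssim(1+z)^{\sigma-\frac12-i}\log(2+z)\qquad(z\ge0,\ i=0,1,2,\dots).
\end{equation}

\begin{lemma}\label{kernel}
The kernel of $\E$ vanishes for $t<t'$, and for $t>t'$ it equals
\begin{equation}\label{E}
E=\frac1{2\pi^k}\Big(\frac{t'}t\Big)^{\mu/2}\bigg(\chi_+^{-k}(\Xi)+\frac1{4tt'}\int_0^\infty\chi_+^{-k}(\Xi-h)\,\mathcal R'\Big(\frac h{4tt'}\Big)\,dh\bigg).
\end{equation}
In the region $z\ge1$ it is a function, and
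\begin{equation}\label{Efar}
|E|\lesssim(t'/t)^{\mu/2}(tt')^{-k}z^{a-d}\log(2+z).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{conjug}
L(t^{-\mu/2}w)=t^{-\mu/2}\big(w_{tt}-\Delta w+(\tfrac14-\sigma^2)t^{-2}w\big).
\end{equation}
Consider first one space variable $y$, and let $z=((t-t')^2-y^2)/(4tt')$. Then $z_t^2-z_y^2=z(1+z)/t^2$ and $z_{tt}-z_{yy}=(1+2z)/t^2$. By \eqref{ode}, $\mathcal R(z)$ solves the equation for $w$, and it equals $1$ on $|y|=t-t'$. So it is the Riemann function, and the one-dimensional propagator for $w$ has the Fourier multiplier
\[
\int_0^{t-t'}\mathcal R(z)\cos(y|\xi|)\,dy=\frac{\sin((t-t')|\xi|)}{|\xi|}+\int_0^{t-t'}\frac{2y}{4tt'}\,\mathcal R'(z)\,\frac{\sin(y|\xi|)}{|\xi|}\,dy .
\]
This multiplier is determined by an ordinary differential equation that involves only $|\xi|$, so it is the same in every dimension. Now \eqref{E} follows from \eqref{free} and the substitution $h=(t-t')^2-y^2$.

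Extend $\mathcal R$ by zero to $z<0$. By homogeneity, the bracket in \eqref{E} equals $(4tt')^{-k}(\chi_+^{-k-1}*\mathcal R)(z)$. Fix $z\ge1$. With a smooth cut-off at scale $z$, write $\mathcal R=f_1+f_2$, where $f_1$ is supported in $[0,z/2]$ and $f_2$ in $[z/4,\infty)$. By \eqref{symbol},
\[
|(\chi_+^{-k-1}*f_1)(z)|\lesssim z^{-k-1}\int_0^{z/2}|\mathcal R(h)|\,dh\lesssim z^{\sigma-\frac12-k}\log(2+z).
\]
For an integer $i>k$ we have $\chi_+^{-k-1}*f_2=\chi_+^{i-k-1}*f_2^{(i)}$. By \eqref{symbol} this obeys the same bound. Since $a-d=\sigma-\frac12-k$, we obtain \eqref{Efar}.
\end{proof}

The kernel is supported where $|x-x'|\le t-t'$. There $\tau'\le\tau$ and $\beta'\le\beta$, so the left side of \eqref{box} vanishes unless $T'\le T$ and $B'\le B$. We assume these inequalities from now on. If $\varphi$ is the angle between $x$ and $x'$, then
\begin{equation}\label{Xi}
\Xi=(\tau-\tau')(\beta-\beta')-|x|(\tau'-\beta')(1-\cos\varphi),\qquad (\tau-\beta')(\beta-\tau')\le\Xi\le(\tau-\tau')(\beta-\beta').
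\end{equation}

\begin{lemma}\label{far}
In every dimension, \eqref{box} holds if $B\ge32T'$.
\end{lemma}

\begin{proof}
Here $\beta\ge16\tau'$. By \eqref{Xi}, $\tau\beta/4\le\Xi\le\tau\beta$, so $z\ge1$ and $z\sim B/T'$. Combine \eqref{Efar} with $\|F\|_{L^1}\lesssim T'^{\,n}B'[F]_{\rho_*,T',B'}$, and note that $\mu/2-k+n=a+1$.
\end{proof}

In the remaining case $B<32T'$ we have $\Theta(B/T')\sim(T'/B)^\lambda$. Moreover, \eqref{Xi} shows that on the support of the integrand in \eqref{E},
\begin{equation}\label{near}
0\le h\le\Xi\le CTT'.
\end{equation}
Thus $\mathcal R'$ is evaluated only on a fixed bounded interval.

\subsection{Proof of Theorem \ref{thm1}}

\begin{lemma}[Linear estimates for $n\le3$]\label{lin3}
If $n\le3$, then \eqref{box} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{far} we may assume $B<32T'$. Fix $(t,x)\in Q_{T,B}$. Since $k\le1$, the distribution $\chi_+^{-k}$ is a positive measure. By \eqref{near}, the second term in the bracket of \eqref{E} is bounded by $C(TT')^{-1}\chi_+^{1-k}(\Xi)\lesssim(TT')^{-k}$. Its integral over $Q_{T',B'}$ is therefore $\lesssim T^{-k}T'^{\,k+1}B'$. As $(t'/t)^{\mu/2}\sim(T'/T)^{\mu/2}$, it remains to show that
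\begin{equation}\label{john}
\iint_{Q_{T',B'}\cap\{t'<t\}}\chi_+^{-k}(\Xi)\,dx'dt'\lesssim\log(2+T)\,T^{-k}T'^{\,k+1}B'.
\end{equation}
For $n=1$ the integrand is bounded and \eqref{john} is clear. If $B'\ge T/8$, then $T\sim T'\sim B'$, and \eqref{john} holds because the integral over the whole backward cone is $\lesssim t^2$.

Let $n\in\{2,3\}$ and $B'<T/8$. We use the coordinates $\tau'$, $\beta'$ and $x'/|x'|$, with Jacobian $\lesssim T'^{\,2k}$. Only $\beta'<\beta$ contributes. By \eqref{Xi}, $\Xi$ is an affine function of $\tau'$ with slope $-\kappa$, where $\kappa=\beta-\beta'+|x|(1-\cos\varphi)$. Since $k\in\{\frac12,1\}$,
\[
\int_{T'}^{2T'}\chi_+^{-k}(\Xi)\,d\tau'\lesssim T'^{\,1-k}\kappa^{-k}.
\]
The integral of $\kappa^{-k}$ over the unit sphere is bounded by a constant times
\[
\int_0^\pi(\beta-\beta'+|x|\varphi^2)^{-k}\varphi^{2k-1}d\varphi\lesssim(\beta-\beta'+|x|)^{-k}\log\Big(2+\frac{|x|}{\beta-\beta'}\Big).
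\]
Here $\beta-\beta'+|x|\ge(\tau-\beta')/2\gtrsim T$. The integral of the logarithm over $\beta'\in[B',2B']$, $\beta'<\beta$, is $\lesssim B'\log(2+T)$. This proves \eqref{john}.
\end{proof}

The next proposition shows how much decay is lost when the source has the rate $P$ at the light cone and the rate $Z$ in the interior. It uses only \eqref{box}, and so it applies in every dimension in which \eqref{box} holds.

\begin{proposition}\label{sum}
Assume \eqref{box}. Let $A,D,P,Z$ be real numbers with
\[
A\le\min\{a,\ P-1-\lambda\},\qquad D\le\min\{d,\ P-1,\ Z-2\}.
\]
If $[F]_{\rho_*,T,B}\le T^{-P}B^{P-Z}$ on all boxes, then on all boxes
\[
[\E F]_{\rho,T,B}\lesssim\log^3(2+T)\,T^{-A}B^{A-D}.
\]
\end{proposition}

\begin{proof}
Let $G:=\min\{P-1,Z-2\}$ and $e:=P-1-G=[1+P-Z]^+$. Split $F$ into its restrictions to the boxes $Q_{T',B'}$, apply \eqref{box}, and sum over $B'\le\min\{B,T'\}$. This gives
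\[
[\E F]_{\rho,T,B}\lesssim\log^2(2+T)\sum_{T'\le T}T^{-a}\,T'^{\,a+1-P}\min\{B,T'\}^{e}\,\Theta(B/T').
\]
The sum has $O(\log(2+T))$ terms, so it suffices to bound each of them by $T^{-A}B^{A-D}$. If $T'\ge B$, we use $A\le a$, then $A+1+\lambda-P\le0$, and then $D\le G$. The term is at most
\[
T^{-A}\,T'^{\,A+1+\lambda-P}B^{e-\lambda}\le T^{-A}B^{A-G}\le T^{-A}B^{A-D}.
\]
If $T'<B$, we use $A\le a$, $D\le d$ and $D\le G$. The term equals
\[
(B/T)^a\,T'^{\,-G}(T'/B)^d\le(B/T)^A\,T'^{\,D-G}B^{-D}\le T^{-A}B^{A-D}.\qedhere
\]
\end{proof}

The same bound holds for the linear parts. Let $\psi$ be smooth, with $\psi(t)=1$ for $t\le2$ and $\psi(t)=0$ for $t\ge3$. Then
\[
u^{\rm lin}=\psi u^{\rm lin}+\E_1F_0,\qquad F_0:=-2\psi'\partial_tu^{\rm lin}-(\psi''+\mu_1t^{-1}\psi')u^{\rm lin}.
\]
The functions $\psi u^{\rm lin}$ and $F_0$ live on finitely many boxes. By the energy estimate and the Sobolev embedding, their norms in $L^\rho$ and $L^{\rho_*}$, respectively, are $O(\eps)$. Proposition \ref{sum} with large $P$ and $Z$ gives
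\begin{equation}\label{data}
[u^{\rm lin}]_{\rho,T,B}\lesssim\eps\log^3(2+T)\,T^{-A}B^{A-D}\qquad\text{for }A\le a_1,\ D\le d_1.
\end{equation}
The analogous bound holds for $v^{\rm lin}$.

We now choose the losses of decay. This is the only place where the condition $\Lambda<0$ is used.

\begin{lemma}\label{rates}
Let $\Lambda<0$ and $0\le\lambda\le1/m$. Arbitrarily close to $(A_1,A_2,D_1,D_2)$ there is a point $(\tilde A_1,\tilde A_2,\tilde D_1,\tilde D_2)$ with
\begin{equation}\label{ineq}
\begin{aligned}
\tilde A_1&<\min\{a_1,\ p\tilde A_2-1-\lambda\}, &\qquad \tilde D_1&<\min\{d_1,\ p\tilde A_2-1,\ p\tilde D_2-2\},\\
\tilde A_2&<\min\{a_2,\ q\tilde A_1-1-\lambda\}, & \tilde D_2&<\min\{d_2,\ q\tilde A_1-1,\ q\tilde D_1-2\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ident}, the point $(1+\eta)(X_1,X_2,S_1,S_2)$ satisfies \eqref{ineq} for small $\eta>0$. The conditions \eqref{ineq} are finitely many linear inequalities. So it suffices to show that $(A_1,A_2,D_1,D_2)$ satisfies them with $\le$ in place of $<$, and then to take convex combinations. By symmetry we check only the first line.

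We have $A_1=\min\{a_1,pa_2-1-\lambda\}$ and $A_2=\min\{a_2,qa_1-1-\lambda\}$. If $A_2=a_2$, then $A_1\le pA_2-1-\lambda$ by definition. Otherwise this inequality follows from $A_1\le a_1$ and
\[
(pq-1)a_1>p+2+q^{-1}\ge(p+1)(1+\lambda).
\]
Next, $A_2>X_2$, because $a_2>X_2$ and $qa_1-1-\lambda>S_2-1/p=X_2$. Put $b_1:=\min\{d_1,pA_2-1\}$ and $b_2:=\min\{d_2,qA_1-1\}$. Then $b_1>S_1$, which means $p(qb_1-2)-2>b_1$. Since $D_1=\min\{b_1,pb_2-2\}$ and $D_2=\min\{b_2,qb_1-2\}$, we get $D_1\le b_1$ and $D_1\le pD_2-2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Choose the point in Lemma \ref{rates} so that each coordinate is within $\eps_1/3$ of the corresponding coordinate of $(A_1,A_2,D_1,D_2)$. Let $Y_j$ be the Banach space of functions supported in $\Omega$ with finite norm
\[
\|f\|_{Y_j}:=\sup_{T,B}\,T^{\tilde A_j}B^{\tilde D_j-\tilde A_j}[f]_{\rho,T,B}.
\]
Since $p\rho_*\le\rho$, H\"older's inequality gives on each box
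\begin{equation}\label{holder}
\big[|v|^p-|\bar v|^p\big]_{\rho_*,T,B}\lesssim[v-\bar v]_{\rho,T,B}\big([v]_{\rho,T,B}+[\bar v]_{\rho,T,B}\big)^{p-1}.
\end{equation}
Apply Proposition \ref{sum} with $(P,Z)=(p\tilde A_2,p\tilde D_2)$ and $(A,D)=(\tilde A_1+\eta,\tilde D_1+\eta)$. This is allowed for small $\eta>0$ by \eqref{ineq}, and the factor $T^{-\eta}$ absorbs the logarithm. In the same way we treat the second equation and use \eqref{data}. We obtain
\begin{gather*}
\|u^{\rm lin}\|_{Y_1}+\|v^{\rm lin}\|_{Y_2}\le C_0\eps,\\
\big\|\E_1(|v|^p-|\bar v|^p)\big\|_{Y_1}\lesssim\|v-\bar v\|_{Y_2}\big(\|v\|_{Y_2}+\|\bar v\|_{Y_2}\big)^{p-1},\\
\big\|\E_2(|u|^q-|\bar u|^q)\big\|_{Y_2}\lesssim\|u-\bar u\|_{Y_1}\big(\|u\|_{Y_1}+\|\bar u\|_{Y_1}\big)^{q-1}.
\end{gather*}
For small $\eps$, the right side of \eqref{duhamel} is therefore a contraction of the closed ball of radius $2C_0\eps$ in $Y_1\times Y_2$. Its fixed point is a global weak solution. The stated decay estimates follow from $1\le B\le T$.

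The two sources belong to $L^\infty_{\rm loc}([1,\infty),L^2)$, so the linear theory gives $u,v\in\mathcal C([1,\infty),H^1)\cap\mathcal C^1([1,\infty),L^2)$. Two locally bounded solutions coincide by the energy estimate and Gronwall's inequality. \qed

\subsection{Proof of Theorem \ref{thm2}}
For $n\ge4$ the kernel is no longer a measure. We estimate it between hyperboloids, following Tataru's treatment \cite{Tataru} of the free wave equation. Put $\theta:=1-2/\rho=(m-1)/(m+1)$, so that $\lambda=k\theta$ and $\rho_*=\rho'$. If $m\le p_S(n)$, then
\[
k\theta\le\frac1m<\frac2{m+1}=1-\theta .
\]
Hence $\theta<1/(k+1)$ and $\lambda\rho/2<1$. In particular $\rho<2(n+1)/(n-1)$, which justifies the Sobolev embedding $H^1\subset L^\rho$ used for \eqref{data}.

\begin{lemma}[Linear estimates for $n\ge4$]\label{lin4}
If $n\ge4$ and $m\le p_S(n)$, then \eqref{box} holds.
\end{lemma}

\begin{proof}
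By Lemma \ref{far} we may assume $B<32T'$. By density we may assume that $F$ is smooth and compactly supported in the interior of $Q_{T',B'}$.

We first separate the variables $t$ and $t'$ in \eqref{E}. On $Q_{T,B}\times Q_{T',B'}$ the quantity $y=\log(tt'/TT')$ stays in a fixed bounded interval. For $0\le h\le CTT'$, the function $y\mapsto\frac14e^{-y}\mathcal R'(he^{-y}/4TT')$ has uniformly bounded derivatives there. After a smooth cut-off in $y$, Fourier inversion gives
\[
\frac1{4tt'}\mathcal R'\Big(\frac h{4tt'}\Big)=\frac1{TT'}\int_\R\Big(\frac tT\Big)^{i\eta}\Big(\frac{t'}{T'}\Big)^{i\eta}g_h(\eta)\,d\eta,\qquad\|g_h\|_{L^1}\lesssim1 .
\]
The two powers have modulus one and do not change Lebesgue norms. The factor $(t'/t)^{\mu/2}$ is already a product.

Now write $(t+R_0,x)=s\omega$, with $s=(\tau\beta)^{1/2}$ and $\omega$ in the unit hyperboloid $\HH^n$. Then $dxdt=s^nds\,d\omega$. On the support of the kernel, $t>t'$ is equivalent to $s>s'$. With $\vartheta=\log(s/s')$ we have
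\[
\chi_+^{-k}(\Xi-h)=(2ss')^{-k}\chi_+^{-k}\Big(\cosh\vartheta-\frac h{2ss'}-\cosh\operatorname{dist}(\omega,\omega')\Big).
\]
This change of variables is legitimate. For $\chi_+^w$ with $\operatorname{Re}w>0$ it is Fubini's theorem, and both resulting bilinear forms on test functions are holomorphic for $\operatorname{Re}w>-k-1$.

By \eqref{near}, the $h$-integral in \eqref{E} is a bounded multiple of an average over $[0,CTT']$. Proposition \ref{hyp} therefore applies to both terms of \eqref{E}. Writing $N_*(\vartheta):=(1+\vartheta)(\sinh\vartheta)^{-\lambda}$, we get
\[
\big\|(\mathbf 1_{Q_{T,B}}\E F)(s\,\cdot)\big\|_{L^\rho(\HH^n)}\lesssim\Big(\frac{T'}T\Big)^{\mu/2}\int_0^s(ss')^{-k}N_*\Big(\log\frac s{s'}\Big)\|F(s'\,\cdot)\|_{L^{\rho'}(\HH^n)}\,s'^{\,n}ds'.
\]
On the two boxes, $s\sim s_0:=(TB)^{1/2}$ and $s'\sim s_0':=(T'B')^{1/2}\le s_0$. So $\vartheta$ ranges over an interval of bounded length. Since $\lambda\rho/2<1$, the $L^{\rho/2}$ norm of $N_*$ on this interval is $\lesssim(s_0'/s_0)^\lambda\log(2+T)$. Young's inequality in the variable $\log s$ yields
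\[
\|\E F\|_{L^\rho(Q_{T,B})}\lesssim\log(2+T)\Big(\frac{T'}T\Big)^{\mu/2}(s_0s_0')^{\frac{n+1}\rho-k}\Big(\frac{s_0'}{s_0}\Big)^\lambda\|F\|_{L^{\rho'}} .
\]
As $\frac{n+1}\rho-k=\frac2\rho-\lambda$, the powers of $s_0$ and $s_0'$ combine to $(TT'BB')^{1/\rho}(TB)^{-\lambda}$. Finally we pass to the normalized norms. Using $2k/\rho=k-\lambda$ and $2k/\rho'=k+\lambda$, we find
\[
[\E F]_{\rho,T,B}\lesssim\log(2+T)\,T^{-a}\,T'^{\,a+1+\lambda}B^{-\lambda}B'\,[F]_{\rho',T',B'},
\]
which is \eqref{box}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
Lemma \ref{lin4} gives \eqref{box}, and $\lambda\le1/m$. Hence Proposition \ref{sum}, the bounds \eqref{data} and \eqref{holder}, and Lemma \ref{rates} are all available. The contraction argument in the proof of Theorem \ref{thm1} gives the solution and its decay.

For uniqueness, note that a bounded time interval meets only finitely many boxes. On such an interval $\E_j$ is bounded from $L^{\rho'}$ to $L^\rho$. Suppose that two solutions in $L^\rho_{\rm loc}$ agree up to time $t_0$. Their $L^\rho$ norms on the slab $t_0\le t\le t_0+h$ tend to zero with $h$. By \eqref{duhamel} and H\"older's inequality, for small $h$ the norm of their difference on this slab is at most half of itself. So they agree beyond $t_0$, and hence everywhere. \qed

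\subsection{Proof of the lower bound in Theorem \ref{thm4}}
Let $\Lambda>0$ and $T_*\ge2$. We work on $\Omega\cap\{t\le T_*\}$, with the norms $Y_j$ defined by
\[
\tilde A_j:=X_j-\Lambda\le a_j,\qquad\tilde D_j:=S_j-\Lambda\le d_j .
\]
By \eqref{ident}, we have $p(\tilde D_2-\tilde A_2)=1$ and $p\tilde A_2=\tilde D_1+1-(p-1)\Lambda$. Since $T\lesssim T_*$ on all relevant boxes, \eqref{holder} gives
\[
\big[|v|^p-|\bar v|^p\big]_{\rho_*,T,B}\lesssim T^{-\tilde D_1-1}B^{-1}\,\|v-\bar v\|_{Y_2}\Big(T_*^\Lambda\big(\|v\|_{Y_2}+\|\bar v\|_{Y_2}\big)\Big)^{p-1}.
\]
Proposition \ref{sum} applies with $(P,Z)=(\tilde D_1+1,\tilde D_1+2)$ and $(A,D)=(\tilde A_1,\tilde D_1)$, because $\tilde D_1-\tilde A_1=1/q\ge\lambda$. The second equation is symmetric. By \eqref{data}, the linear parts have norm at most $M:=C\eps\log^3(2+T_*)$. So \eqref{duhamel} defines a contraction of the ball of radius $2M$ as soon as
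\[
\big((MT_*^\Lambda)^{p-1}+(MT_*^\Lambda)^{q-1}\big)\log^3(2+T_*)
\]
is small enough. This is the case for $T_*=\eps^{-1/\Lambda}(\log(1/\eps))^{-C}$ with $C$ large and $\eps$ small. \qed

\section{Blow-up results}\label{sec3}

\subsection{Preliminaries}
Let $L_j^*\phi:=\phi_{tt}-\Delta\phi-\partial_t(\mu_jt^{-1}\phi)+\nu_j^2t^{-2}\phi$, and let
\[
\mathcal M_1(\phi):=\int_{\R^n}\big((u_1+\mu_1u_0)\phi-u_0\phi_t\big)(1,x)\,dx .
\]
Define $\mathcal M_2$ in the same way with $v_0,v_1,\mu_2$.

\begin{definition}\label{weak}
Let $1<T_*\le\infty$. A pair $(u,v)\in L^q_{\rm loc}\times L^p_{\rm loc}$ on $[1,T_*)\times\R^n$, supported in $\Omega$, is a \emph{weak solution} of \eqref{main} if
\begin{align*}
\iint|v|^p\phi\,dxdt+\eps\mathcal M_1(\phi)&=\iint u\,L_1^*\phi\,dxdt,\\
\iint|u|^q\phi\,dxdt+\eps\mathcal M_2(\phi)&=\iint v\,L_2^*\phi\,dxdt
\end{align*}
for all smooth $\phi$ that vanish for $t\ge t_\phi$, with some $t_\phi<T_*$. The solution is \emph{global} if $T_*=\infty$.
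\end{definition}

We use three positive solutions of $L_1^*\phi=0$, and we drop the index $1$ from $\mu,\sigma,\alpha$. The first is $t^\alpha$. It satisfies $\mathcal M_1(t^\alpha)>0$ by \eqref{sign}. The other two are built as in \cite{YZ,WY,Pal20}, and the argument in the critical case is in the spirit of \cite{ISW}.

Let $\Phi(x):=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}d\omega$. Then $\Delta\Phi=\Phi$ and $1\lesssim\Phi(x)\lesssim(1+|x|)^{-k}e^{|x|}$. Let $y(s):=s^{1/2}K_\sigma(s)>0$, where $K_\sigma$ is the modified Bessel function of the second kind. It satisfies $y''=(1+(\sigma^2-\frac14)s^{-2})y$ and
\[
|y'(s)|\lesssim(1+s^{-1})y(s),\qquad y(s)\lesssim s^{\frac12-\sigma}\log(2/s)\ \ (s\le1),\qquad y(s)\lesssim e^{-s}\ \ (s\ge1).
\]
By \eqref{conjug}, the functions
\[
\phi_\xi(t,x):=t^{\mu/2}y(\xi t)\Phi(\xi x),\qquad0<\xi\le1,
\]
solve $L_1^*\phi_\xi=0$. The identity $K_\sigma'(s)=-K_{\sigma-1}(s)-\sigma s^{-1}K_\sigma(s)$ gives
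\[
\mathcal M_1(\phi_\xi)=\int_{\R^n}\phi_\xi(1,x)\Big(u_1+(\mu-\alpha)u_0+\xi\frac{K_{\sigma-1}(\xi)}{K_\sigma(\xi)}u_0\Big)dx>0 .
\]
Distinguishing the cases $|x|\ge t/2$ and $|x|<t/2$, we also find
\begin{equation}\label{phixi}
|\partial_t\phi_\xi|+t^{-1}\phi_\xi\lesssim t^{\mu/2}\,\xi\,(\xi t)^{-k}e^{-\xi\beta/4}\qquad\text{on }\Omega,\text{ if }\xi t\ge1 .
\end{equation}

\begin{lemma}\label{phistar}
Suppose that $X_1=a_1$ and $S_1<d_1$. Let $b:=k-1/q$ and $\phi_*:=\int_0^1\xi^{b-1}\phi_\xi\,d\xi$. Then $\phi_*$ is smooth, $L_1^*\phi_*=0$, $\mathcal M_1(\phi_*)>0$, and on $\Omega$
\[
\phi_*\gtrsim t^{S_1+1-n},\qquad|\partial_t\phi_*|+t^{-1}\phi_*\lesssim t^{\mu/2-k}\beta^{-1/q'} .
\]
\end{lemma}

\begin{proof}
We have $b+\frac12-\sigma=d_1-S_1>0$. So the integral converges at $\xi=0$, and so do its derivatives. The range $1/(2t)\le\xi\le1/t$ gives $\phi_*\gtrsim t^{\mu/2-b}$, and $\mu/2-b=S_1+1-n$.

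For the upper bound, the range $\xi\le1/t$ contributes at most $Ct^{\mu/2-b-1}=Ct^{\mu/2-k-1/q'}$, and $\beta\lesssim t$. By \eqref{phixi}, the range $\xi\ge1/t$ contributes at most
\[
Ct^{\mu/2-k}\int_0^\infty\xi^{-1/q}e^{-\xi\beta/4}d\xi\lesssim t^{\mu/2-k}\beta^{-1/q'}.\qedhere
\]
\end{proof}

Fix smooth functions $\eta,\zeta$ with values in $[0,1]$. We take $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$, while $\zeta=1$ on $[1,2]$ and $\zeta$ has compact support in $(\frac12,4)$. Fix an integer $\ell\ge2\max\{p',q'\}$. For $2\le R\le T_*/4$ put $\eta_R(t):=\eta(t/R)$, $\zeta_R(t):=\zeta(t/R)^\ell$ and
\[
\mathcal I_R:=R^{-n-1}\iint|v|^p\zeta_R\,dxdt,\qquad\mathcal J_R:=R^{-n-1}\iint|u|^q\zeta_R\,dxdt .
\]

\subsection{Proof of Theorem \ref{thm3} and of the upper bound in Theorem \ref{thm4}}
Let $(u,v)$ be a weak solution on $[1,T_*)$. By symmetry we may assume $\Lambda=\max\{X_1-a_1,S_1-d_1\}$.

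We have $|L_j^*\zeta_R|\lesssim R^{-2}\zeta(t/R)^{\ell-2}\le R^{-2}\min\{\zeta_R^{1/p},\zeta_R^{1/q}\}$. Testing both equations with $\zeta_R$ and using H\"older's inequality, we get
\begin{equation}\label{IJ}
\mathcal I_R\lesssim R^{-2}\mathcal J_R^{1/q},\qquad\mathcal J_R\lesssim R^{-2}\mathcal I_R^{1/p}.
\end{equation}
Inserting the first inequality into the second gives
\begin{equation}\label{upper}
\mathcal J_R^{1/q}\lesssim R^{-S_1}.
\end{equation}

Next let $\phi\ge0$ solve $L_1^*\phi=0$. Then $L_1^*(\eta_R\phi)=\eta_R''\phi+2\eta_R'\phi_t-\mu t^{-1}\eta_R'\phi$. This function vanishes outside $R\le t\le2R$, and $\zeta_R=1$ on that interval. With $\Omega_R:=\Omega\cap\{R\le t\le2R\}$, we obtain
\[
\iint|v|^p\phi\,\eta_R\,dxdt+\eps\mathcal M_1(\phi)\lesssim R^{-1+\frac{n+1}q}\mathcal J_R^{1/q}\,\big\||\phi_t|+t^{-1}\phi\big\|_{L^{q'}(\Omega_R)} .
\]
We apply this to $t^\alpha$, to $\phi_1$ and, under the hypotheses of Lemma \ref{phistar}, to $\phi_*$. By \eqref{phixi} and Lemma \ref{phistar}, the last norm is at most a constant times $R^{\alpha-1+(n+1)/q'}$, $R^{\mu/2-k+n/q'}$ and $R^{\mu/2-k+n/q'}(\log R)^{1/q'}$, respectively. Hence
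\begin{align}
\iint|v|^pt^\alpha\eta_R\,dxdt+\eps&\lesssim R^{d_1}\mathcal J_R^{1/q},\label{t1}\\
\eps&\lesssim R^{a_1+1/q}\mathcal J_R^{1/q},\label{t2}\\
\iint|v|^p\phi_*\eta_R\,dxdt&\lesssim R^{a_1+1/q}\mathcal J_R^{1/q}(\log R)^{1/q'}.\label{t3}
\end{align}

\begin{itemize}
\item\textbf{Case 1: $\Lambda>0$.} By \eqref{upper}, \eqref{t1} and \eqref{t2}, we have $\eps\lesssim\min\{R^{d_1-S_1},R^{a_1-X_1}\}=R^{-\Lambda}$ for $2\le R\le T_*/4$. So $T_*$ is finite, and $T_*\lesssim\eps^{-1/\Lambda}$ for $\eps\le1$. This also proves the upper bound in Theorem \ref{thm4}.

\item\textbf{Case 2: $\Lambda=0$ and $S_1=d_1$.} Suppose that $T_*=\infty$. By \eqref{upper} and \eqref{t1}, the function $|v|^pt^\alpha$ is integrable on $\Omega$. Hence $\mathcal I_R=o(R^{-n-1-\alpha})=o(R^{-pS_2})$ as $R\to\infty$. The second inequality in \eqref{IJ} gives $\mathcal J_R=o(R^{-qS_1})$. Then the right side of \eqref{t1} tends to zero, which is impossible.

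\item\textbf{Case 3: $\Lambda=0$, $X_1=a_1$ and $S_1<d_1$.} Suppose that $T_*=\infty$, and let constants depend on $\eps$. Now $a_1+1/q=S_1$, so \eqref{t2} gives $\mathcal J_R\gtrsim R^{-qS_1}$. By \eqref{IJ} and \eqref{ident},
\[
\mathcal I_R\gtrsim(R^2\mathcal J_R)^p\gtrsim R^{-S_1-2}.
\]
With the lower bound in Lemma \ref{phistar}, this shows $\iint|v|^p\phi_*\zeta_{R'}\,dxdt\gtrsim1$ for all $R'\ge2$. Sum over the powers of two $R'\le R/4$. The functions $\zeta_{R'}$ have bounded overlap, and $\eta_R=1$ on their supports. So the left side of \eqref{t3} is $\gtrsim\log R$ for large $R$. By \eqref{upper}, its right side is $\lesssim(\log R)^{1/q'}$. This is a contradiction.
\end{itemize}
The proofs of Theorems \ref{thm3} and \ref{thm4} are complete. \qed

\section{Final remarks}\label{sec4}

\begin{remark}\label{lossreal}
The loss of decay cannot be avoided. The bounds \eqref{t1} and \eqref{t2} hold for every global solution whose data have the signs required in Theorem \ref{thm3}, also when $\Lambda<0$. Testing the second equation with $\zeta_R$ then gives, for fixed $\eps$,
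\[
R^{-n-1}\int_{R/2}^{4R}\!\int_{\R^n}|v|\,dxdt\gtrsim R^2\mathcal J_R\gtrsim R^{-(qd_1-2)}+R^{-(qa_1-1)} .
\]
By \eqref{data}, the same average of $|v^{\rm lin}|$ is $O(R^{-\min\{d_2,a_2+1\}})$ up to logarithms. For the coefficients of Figure \ref{fig} and $(p,q)=(3,3/2)$, the linear rate is $3$. The nonlinear solution has the rate $5/2$, which is exactly $D_2$.
\end{remark}

\begin{remark}
For $n\ge4$ our result is partial: we do not prove global existence when $\Lambda<0$ and $\max\{p,q\}>p_S(n)$. The restriction comes from the factor $(T'/B)^\lambda$ in \eqref{box}, which is absent for $n\le3$. We also leave open the removal of the logarithm in Theorem \ref{thm4}, the size of the lifespan on the critical curve, and the case of a negative discriminant $\delta_j$.
\end{remark}

\appendix
\section{Tools from Harmonic Analysis}

For $\operatorname{Re}w>-1$ let $\chi_+^w(s):=s_+^w/\Gamma(w+1)$. This family extends to an entire family of homogeneous distributions on $\R$, with
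\[
(\chi_+^w)'=\chi_+^{w-1},\qquad\chi_+^{-1}=\delta_0,\qquad\chi_+^{w_1}*\chi_+^{w_2}=\chi_+^{w_1+w_2+1}.
\]
For $y>0$, the inverse Fourier transform in $\R^n$ satisfies
\begin{equation}\label{free}
\mathfrak F^{-1}\Big(\frac{\sin(y|\xi|)}{|\xi|}\Big)(x)=\frac1{2\pi^k}\chi_+^{-k}(y^2-|x|^2).
\end{equation}
See \cite[Sections 3.2 and 6.2]{Hor}. On $\HH^n$, $n\ge2$, the operator $\mathcal A:=(-\Delta_{\HH^n}-k^2)^{1/2}$ is self-adjoint and nonnegative. For $y>0$, the kernel of $\sin(y\mathcal A)/\mathcal A$ is a constant multiple of $\chi_+^{-k}(\cosh y-\cosh\operatorname{dist}(\omega,\omega'))$, see \cite{LP,Tataru}.

The first term in the next proposition is a form of Tataru's dispersive estimate \cite{Tataru}. We give the proof together with that of the averaged version.

\begin{proposition}\label{hyp}
Let $n\ge2$, $0<\theta<1/(k+1)$, $\rho=2/(1-\theta)$ and $\lambda=k\theta$. Let $N(c)$ be the norm from $L^{\rho'}(\HH^n)$ to $L^\rho(\HH^n)$ of the operator with kernel $\chi_+^{-k}(c-\cosh\operatorname{dist}(\omega,\omega'))$, so that $N(c)=0$ for $c<1$. Then for all $\vartheta>0$ and $H>0$,
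\[
N(\cosh\vartheta)+\frac1H\int_0^HN(\cosh\vartheta-h)\,dh\lesssim(1+\vartheta)(\sinh\vartheta)^{-\lambda}.
\]
\end{proposition}

\begin{proof}
Let $U_w$ have the kernel $\chi_+^w(\cosh\vartheta-\cosh\operatorname{dist}(\omega,\omega'))$. Write $\chi_+^w=\chi_+^{w+k-1}*\chi_+^{-k}$ and integrate by parts. This gives
\[
U_w=C\int_0^\vartheta\chi_+^{w+k}(\cosh\vartheta-\cosh y)\cos(y\mathcal A)\,dy,
\]
first for large $\operatorname{Re}w$, and then for $\operatorname{Re}w>-k-1$ by analytic continuation.

On the line $\operatorname{Re}w=0$ the kernel of $U_w$ is bounded by $|\Gamma(w+1)|^{-1}$, so $\|U_w\|_{L^1\to L^\infty}\lesssim e^{C|\operatorname{Im}w|}$. On the line $\operatorname{Re}w=-k/(1-\theta)$ we have $\operatorname{Re}w+k=-\kappa$, where $\kappa:=\lambda/(1-\theta)<1$. Since $\cosh\vartheta-\cosh y\gtrsim\min\{\vartheta-y,1\}\sinh\vartheta$ for $0\le y\le\vartheta$, on this line
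\[
\|U_w\|_{L^2\to L^2}\lesssim e^{C|\operatorname{Im}w|}(1+\vartheta)(\sinh\vartheta)^{-\kappa}.
\]
Stein's interpolation theorem \cite{Stein} at $w=-k$ gives the bound for $N(\cosh\vartheta)$.

Now let $c=\cosh\vartheta$ and $1<c'<c$. Then $(c'^{\,2}-1)/(c^2-1)\ge(c'-1)^2/(c-1)^2$. The bound just proved therefore yields
\[
N(c-h)\lesssim(1+\vartheta)(\sinh\vartheta)^{-\lambda}\Big(1-\frac h{c-1}\Big)^{-\lambda}\qquad(0\le h<c-1).
\]
Extend the last factor by zero for $h\ge c-1$. Its mean over any interval $[0,H]$ is at most $1/(1-\lambda)$, which finishes the proof.
\end{proof}

\end{document}
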